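\documentclass[preprint,eqsecnum,nofootinbib,aps,amsmath,amssymb,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\rd}{{\rm d}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Extremal isolated horizons in five dimensions:\\
the second rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constraint on the metric and the rotation 1-form of a vacuum extremal
isolated horizon is studied in $5$ dimensional spacetime, with zero
cosmological constant and a compact cross-section. Every rotating solution
is known to have one Killing field, and the solutions with two commuting
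ones are classified. We derive the second symmetry from the constraint
whenever the first one is periodic, has no zeros, and its space of orbits
has Euler characteristic at most $1/12$ (at most $1/6$ if there are two cone
points). This classifies the horizons, with no symmetry assumption, on every
$3$-manifold whose fundamental group is finite and has center of index at
least $24$. On the Poincar\'e homology sphere the only solution is the
quotient of the Myers--Perry horizon with equal angular momenta.
\end{abstract}

\maketitle

\section{Introduction}

An isolated horizon describes a black hole in equilibrium through the
geometry of a single null surface. Lewandowski and Paw{\l}owski \cite{LP}
derived the constraints on that geometry in every dimension. In the
non-extremal vacuum case the metric $q_{AB}$ and the rotation 1-form
potential $\omega_A$ of a cross-section $\Sigma$ are free data. In the
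extremal case, for zero cosmological constant, they have to satisfy
\begin{equation}\label{eq:ex}
  D_{(A}\omega_{B)}+\omega_A\omega_B-\tfrac12\Ric_{AB}\ =\ 0\ .
\end{equation}
Finding the general solution was left open in \cite{LP}. The same equation
governs the vacuum near-horizon geometries \cite{KLrev}.

Dunajski and Lucietti \cite{DL} proved that on a compact $\Sigma$ every
solution with $\omega\not\equiv0$ has a distinguished Killing field $K$.
Together with \cite{LP4}, this settles the $4$ dimensional case, where the
only rotating solution is the extremal Kerr horizon. In $5$ dimensions one
Killing field is not enough. The classification of Kunduri and Lucietti
\cite{KL} assumes two commuting ones, and its authors point out that no
general argument supplies the second. If $\pi_1(\Sigma)$ is infinite, the
splitting theorem of Khuri, Woolgar and Wylie \cite{KWW} reduces the problem
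to a lower dimension. If it is finite, the classification results known to
us need an additional local hypothesis, such as constant scalar curvature
\cite{Cochran}. In theories with matter, a second Killing field has been
obtained from a constant non-zero electric field \cite{CL} or from
supersymmetry \cite{Kayani}. The aim of this paper is to obtain it from
\eqref{eq:ex} and topological information alone.

If $K$ is not periodic, the closure of its flow already contains a
$2$-torus. So the problem concerns a periodic $K$. We treat the case in
which $K$ has no zeros, so that its orbits form a $2$ dimensional orbifold
$\Or$.

First, we write the constraint on $\Or$. For a suitable conformal factor the
Gauss--Bonnet formula becomes a positive identity: the Euler characteristic
$\chi(\Or)$ equals the integral of a density which controls all the sources
and gradients in the equations.

Next, we show that a modification $f$ of that density satisfies the
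Liouville inequality $-\Delta\ln f\le 5f$ in isothermal coordinates. This is
the main step. It needs no smallness assumption, and it turns the integral
identity into an a priori estimate.

We then apply the estimate in two situations. If $\Or$ has two cone points,
of orders $p_1,p_2$ with $1/p_1+1/p_2\le1/6$, then the solution has a second
rotational symmetry. If $\Or$ is the octahedral or the icosahedral orbifold,
then the solution is locally homogeneous.

The resulting classification is stated in Section \ref{sec:class}. It covers
the prism manifolds fibered over $S^2(2,2,n)$ with $n\ge12$, and all the
octahedral and icosahedral space forms. On $S^3$ it confines any solution
missing from \cite{KL} to an explicit set of resonant circle actions. The
cases that we do not settle are listed in the Conclusion.

The description of a horizon with one Killing field through its orbit space
is taken from Hollands, Holland and Ishibashi \cite{HHI}, who used it to
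restrict the topology. Isoperimetric arguments for Liouville inequalities
are due to Bandle \cite{Bandle} and Suzuki \cite{Suzuki}, and their use in
uniqueness proofs on closed surfaces appears in \cite{Lucia}. What is new
here is that the horizon constraint implies such an inequality, and the
rigidity which follows.

\subsection{Assumptions and notation convention}

Throughout, $\Sigma$ is a closed, connected, oriented $3$-manifold and
$(q,\omega)$ is a smooth solution of \eqref{eq:ex} on it. We call the
solution rotating if $\omega\not\equiv0$. A non-rotating solution is flat.
The notation is as follows.
\begin{enumerate}[ (i)]
  \item Capital Latin indexes, the derivative $D$ and the tensor $\Ric$
    refer to $(\Sigma,q)$.
  \item The symbols $\nabla$, $\Delta=\nabla\cdot\nabla$, and integrals
    without an explicit measure, refer to the $2$ dimensional metric in use.
    The Gauss curvature of a metric $h$ is $k_h$.
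  \item $S^2(p_1,\dots,p_r)$ is the sphere with cone points of orders $p_i$.
    Its Euler characteristic is $\chi=2-\sum_i(1-1/p_i)$.
  \item A solution is called toric if $q$ and $\omega$ are invariant under
    an effective action of $U(1)^2$.
\end{enumerate}

\section{Horizons with a periodic symmetry}
\label{sec:red}

\subsection{The first Killing field}

We use two known theorems. In the first one, the vector field $X$ of
\cite{DL} is $-2\omega$, and we have included the fact \cite{CRT} that an
exact $\omega$ vanishes.

\begin{theorem}[Dunajski and Lucietti \cite{DL}]\label{thm:DL}
  For every rotating solution there is a function $\Gamma>0$, unique up to a
  constant factor, such that $K_A=D_A\Gamma-2\Gamma\omega_A$ is a non-zero
  Killing field. It satisfies $\lie_K\Gamma=0$, and
  $\frac12D^AD_A\Gamma-|K|^2/(2\Gamma)$ is a negative constant.
\end{theorem}

\begin{theorem}[Kunduri and Lucietti \cite{KL}, Theorem 2]\label{thm:KL}
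  Every rotating toric solution on $S^3$ belongs to one of two explicit
  families, called A and B. Family A consists of the extremal Myers--Perry
  (equivalently, slowly rotating Kaluza--Klein) horizons. Family B contains
  the fast rotating extremal Kaluza--Klein horizons.
\end{theorem}

Normalize $\Gamma$ so that the constant in Theorem \ref{thm:DL} is $-1$, and
write $\Gamma=e^{2\alpha}$. Then $\omega=\rd\alpha-\frac12e^{-2\alpha}K$, and
\begin{align}
  \Ric_{AB}\ &=\ 2\,(D_AD_B\alpha+D_A\alpha\, D_B\alpha)
     +\tfrac12e^{-4\alpha}K_AK_B\ ,\label{eq:ric}\\
  D^AD_A\alpha+2|D\alpha|^2\ &=\ \tfrac12e^{-4\alpha}|K|^2-e^{-2\alpha}\ .
     \label{eq:first}
\end{align}

\subsection{The space of orbits}

From now until Section \ref{sec:class} we assume that $K$ generates a circle
action and has no zeros. The space of orbits $\Or$ is then a closed oriented
orbifold, and the orders of its cone points are the orders of the isotropy
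groups \cite{Scott}. Write
\begin{equation}
  q=h+e^{2\beta}\Theta^2\ ,\qquad \Theta(K)=1\ ,\qquad
  \rd\Theta=e^{-\beta}B\,\vol_h\ ,\qquad \sigma:=2\alpha+\beta\ .
\end{equation}
The metric $h$ and the functions $\alpha,\beta,B$ are smooth on $\Or$, that
is, smooth in the uniformizing charts.

Contract \eqref{eq:ric} with $K^A$, and use $\Ric_{AB}K^A=-D^AD_AK_B$ and
$K^AD_BD_A\alpha=D^A\alpha\,D_AK_B$. The result is that
$D^A(e^{2\alpha}D_AK_B)$ is proportional to $K_B$. Since $K$ is a Killing
field preserving $\alpha$, it follows that
$D^A(e^{2\alpha}K_{[A}D_BK_{C]})=0$. Now $K\wedge\rd K=e^{2\beta}B\,\vol_q$,
and therefore
\begin{equation}\label{eq:twist}
  B\ =\ j\,e^{-2\alpha-2\beta}\ ,\qquad j={\rm const}\ .
\end{equation}

For the unit vector $n=e^{-\beta}K$ and the horizontal directions, the
Kaluza--Klein formulas are
\begin{align*}
  \Ric(n,n)&=\tfrac12B^2-\Delta\beta-|\nabla\beta|^2\ , &
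  DD\alpha(n,n)&=\nabla\alpha\cdot\nabla\beta\ ,\\
  \Ric|_{\rm hor}&=(k_h-\tfrac12B^2)h-\nabla\nabla\beta
     -\rd\beta\otimes\rd\beta\ , &
  DD\alpha|_{\rm hor}&=\nabla\nabla\alpha\ .
\end{align*}
Hence \eqref{eq:ric} and \eqref{eq:first} give, with respect to $h$,
\begin{subequations}\label{eq:h}\begin{align}
  \Delta\alpha+\nabla\sigma\cdot\nabla\alpha\
    &=\ \tfrac12e^{2\beta-4\alpha}-e^{-2\alpha}\ ,\label{eq:ha}\\
  \Delta\beta+\nabla\sigma\cdot\nabla\beta\
    &=\ \tfrac12B^2-\tfrac12e^{2\beta-4\alpha}\ ,\label{eq:hb}\\
  (k_h-\tfrac12B^2)\,h\
    &=\ \nabla\nabla\sigma+2\,\rd\alpha\otimes\rd\alpha
       +\rd\beta\otimes\rd\beta\ .\label{eq:hc}
\end{align}\end{subequations}

\subsection{The constraints in a conformal form}

Let $g_0$ be any metric in the conformal class of $h$, possibly defined only
locally, and let $k_0$ be its curvature. Define $\eta$ by
\begin{equation}\label{eq:eta}
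  \Gamma|K|^2\,h\ =\ e^{\sigma+\beta}h\ =\ e^{\eta}g_0\ ,
\end{equation}
and introduce
\begin{equation}\label{eq:PMR}
  P=\tfrac12e^{\eta-3\sigma+3\beta}\ ,\qquad
  M=\tfrac12j^2e^{\eta-3\sigma-3\beta}\ ,\qquad
  R=e^{\eta-2\sigma}\ .
\end{equation}
For $g_0=h$ these are $\frac12e^{2\beta-4\alpha}$, $\frac12B^2$ and
$e^{-2\alpha}$. With all derivatives taken with respect to $g_0$, put
\begin{equation}\label{eq:E}
  S=P+M\ ,\qquad Q=P-M\ ,\qquad
  E=S+\tfrac12|\nabla\sigma|^2+\tfrac32|\nabla\beta|^2\ ,\qquad
  f=E+\tfrac14R\ .
\end{equation}
All these quantities are densities: their products with the area element of
$g_0$ do not depend on $g_0$. Note that $E\ge S>0$ and $|Q|\le S$.

Equations \eqref{eq:ha}, \eqref{eq:hb} and the trace of \eqref{eq:hc} become
\begin{subequations}\label{eq:sys}\begin{align}
  \Delta\sigma+|\nabla\sigma|^2\ &=\ S-2R\ ,\label{eq:s}\\
  \Delta\beta+\nabla\sigma\cdot\nabla\beta\ &=\ -Q\ ,\label{eq:b}\\
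  2k_0-\Delta\eta\ &=\ E\ .\label{eq:e}
\end{align}\end{subequations}
To obtain the last one, write the trace of \eqref{eq:hc} as
\[
  2k_0-\Delta(\eta-\sigma-\beta)\ =\ 2M+\Delta\sigma
   +\tfrac12|\nabla\sigma-\nabla\beta|^2+|\nabla\beta|^2
\]
and eliminate $\Delta\beta$ by \eqref{eq:b}.

Now take $g_0=h$ and integrate over $\Or$. By the Gauss--Bonnet formula,
\eqref{eq:e} gives $\int E=4\pi\chi(\Or)$. Equation \eqref{eq:s} gives
$2\int R\le\int S\le\int E$. Equation \eqref{eq:b} multiplied by $e^\sigma$
gives $\int e^\sigma M=\int e^\sigma P>0$. We have proved the following.

\begin{lem}\label{lem:mass}
  The constant $j$ is not zero, and
  \begin{equation}\label{eq:mass}
    \int_\Or E\ =\ 4\pi\chi(\Or)\ ,\qquad
    \int_\Or f\ \le\ \tfrac98\cdot4\pi\chi(\Or)\ .
  \end{equation}
\end{lem}

In particular $\chi(\Or)>0$. So $\Or$ is $S^2(p_1,p_2)$ with $p_i\ge1$, or
$S^2(2,2,n)$, or $S^2(2,3,n)$ with $n=3,4,5$. The Euler number of the
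fibration is non-zero because $j\neq0$. Hence $\Sigma$ is finitely covered
by $S^3$ \cite{Scott}.

\section{The Liouville inequality}
\label{sec:liou}

In this section we bound $2k_0-\Delta\ln f$ from above. This expression is
again a density, so we may choose $g_0$ freely near each point.

\subsection{The Laplacian of $\ln E$}

Take a flat $g_0=\rd x_1^2+\rd x_2^2$ and let $\partial=\partial_1-i\partial_2$.
Then $\Delta=\bp\partial$, and $|\nabla F|=|\partial F|$ for real $F$. Define
\begin{equation}
  a=\partial\sigma\ ,\quad b=\partial\beta\ ,\quad
  \varrho=\partial\ln R\ ,\quad c=\partial b-\varrho b\ ,\quad
  Z=\bar ab\ ,\quad I={\rm Re}\,Z\ .
\end{equation}
The trace-free part of \eqref{eq:hc} reads
$\partial a-(\partial\eta-a-b)a+\frac12(a-b)^2+b^2=0$, where
$\partial\eta=\varrho+2a$. Together with \eqref{eq:PMR} and \eqref{eq:sys},
this yields the following rules:
\begin{equation}\label{eq:rules}\begin{aligned}
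  \partial a&=\varrho a+\tfrac12a^2-\tfrac32b^2\ , &\qquad
  \bp a&=\partial\bar a=S-2R-|a|^2\ ,\\
  \partial b&=\varrho b+c\ , &
  \bp b&=\partial\bar b=-Q-I\ ,\\
  \partial S&=(\varrho-a)S+3bQ\ , &
  \partial Q&=(\varrho-a)Q+3bS\ ,
\end{aligned}\end{equation}
and
\begin{equation}\label{eq:lnR}
  -\bp\varrho\ =\ -\Delta\ln R\ =\ E+2\Delta\sigma\
  =\ 3S-4R-\tfrac32|a|^2+\tfrac32|b|^2\ .
\end{equation}
Differentiating $E=S+\frac12|a|^2+\frac32|b|^2$ by these rules, we find
\begin{equation}\label{eq:dE}
  \partial E\ =\ (\varrho-\tfrac12a)E+Y\ ,\qquad
  Y:=\tfrac32\,(c\bar b+bQ-b^2\bar a)-Ra\ .
\end{equation}

Fix a point. By a holomorphic change of coordinates
$\zeta\mapsto\zeta+{\rm const}\cdot\zeta^2$ centered there, we arrange that
$\varrho=0$ at that point. The formulas below are evaluated at it. Put
$\cD=\bp+\frac12\bar a$. Divide \eqref{eq:dE} by $E$ and apply $\bp$, using
$\bp E=-\frac12\bar aE+\bar Y$ and \eqref{eq:lnR}. The result is
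\begin{equation}\label{eq:lnE}
  -E\,\Delta\ln E\ =\ E^2+\tfrac52E\,(S-2R-|a|^2)+\frac{|Y|^2}{E}-\cD Y\ .
\end{equation}

It remains to calculate $\cD Y$. From \eqref{eq:rules} and \eqref{eq:lnR},
\begin{align*}
  \partial I\ &=\ \tfrac12\bar ac-\tfrac12aQ
     +b\,\big(\tfrac12S-R-\tfrac34|a|^2-\tfrac34|b|^2\big)\ ,\\
  \bp c\ &=\ -\partial Q-\partial I-b\,\bp\varrho\
   =\ -\tfrac12\bar ac+\tfrac32aQ
     +b\,\big(\tfrac94|b|^2-\tfrac34|a|^2-\tfrac12S-3R\big)\ .
\end{align*}
The four terms of $Y$ then give
\begin{align*}
  \cD(c\bar b)\ &=\ |c|^2+\tfrac32\bar ZQ
     +|b|^2\big(\tfrac94|b|^2-\tfrac34|a|^2-\tfrac12S-3R\big)\ ,\\
  \cD(bQ)\ &=\ -Q^2-IQ-\tfrac12ZQ+3S|b|^2\ ,\\
  \cD(b^2\bar a)\ &=\ -2ZQ-|a|^2|b|^2-\tfrac32|b|^4\ ,\\
  \cD(Ra)\ &=\ R\,\big(S-2R-\tfrac12|a|^2\big)\ ,
\end{align*}
where the third line uses $2ZI-Z^2=|Z|^2$. Their combination is real:
\begin{equation}\label{eq:DY}\begin{split}
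  \cD Y\ =\ &\tfrac32|c|^2+\tfrac{45}{8}|b|^4+\tfrac38|a|^2|b|^2
     +\tfrac{15}{4}S|b|^2-\tfrac32Q^2+3QI\\
   &+R\,\big(2R-S+\tfrac12|a|^2-\tfrac92|b|^2\big)\ .
\end{split}\end{equation}

\subsection{The estimate}

By \eqref{eq:dE},
$|Y|\le\frac32|b||c|+\frac32S|b|+|a|\,(R+\frac32|b|^2)$. Apply the
Cauchy--Schwarz inequality with the three summands $\frac32|b|^2$, $S$ and
$\frac12|a|^2$ of $E$:
\begin{equation}
  \frac{|Y|^2}{E}\ \le\ \tfrac32|c|^2+\tfrac94S|b|^2
    +2\big(R+\tfrac32|b|^2\big)^2\ .
\end{equation}
When \eqref{eq:DY} is subtracted, both $|c|^2$ and $R^2$ cancel:
\[
  \frac{|Y|^2}{E}-\cD Y\ \le\ \tfrac32Q^2-3QI-\tfrac32S|b|^2
   -\tfrac98|b|^4-\tfrac38|a|^2|b|^2
   +R\,\big(S+\tfrac{21}{2}|b|^2-\tfrac12|a|^2\big)\ .
\]
We have $Q^2\le S^2$ and $-3QI\le\frac32S(|a|^2+|b|^2)$. Also
$S(S+|a|^2)\le(S+\frac12|a|^2)^2\le E(S+\frac12|a|^2)$. Hence
\[
  \frac{|Y|^2}{E}-\cD Y\ \le\ E\,\big(\tfrac32S+\tfrac34|a|^2\big)
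   +R\,\big(S+\tfrac{21}{2}|b|^2\big)\ .
\]
Insert this in \eqref{eq:lnE}. Since $S+\frac{21}{2}|b|^2-5E\le3|b|^2$, we
arrive at
\begin{equation}\label{eq:Eineq}
  -E\,\Delta\ln E\ \le\ E^2+4SE+3R|b|^2\ \le\ 5E^2+3R|b|^2\ .
\end{equation}

Any two positive functions satisfy
\[
  (F_1+F_2)\Delta\ln(F_1+F_2)\ =\ F_1\Delta\ln F_1+F_2\Delta\ln F_2
   +\frac{F_1F_2}{F_1+F_2}\,\Big|\nabla\ln\frac{F_1}{F_2}\Big|^2\ .
\]
Take $F_1=E$ and $F_2=R/4$. Then \eqref{eq:Eineq} and \eqref{eq:lnR} give
\[
  -f\Delta\ln f\ \le\ 5E^2+R\,\big(\tfrac34S+\tfrac{27}{8}|b|^2\big)\
  \le\ 5E^2+\tfrac94RE\ \le\ 5f^2\ .
\]
Returning to an arbitrary $g_0$, we can state the result.

\begin{theorem}[The Liouville inequality]\label{thm:liou}
  For every rotating solution with a periodic, nowhere vanishing $K$, the
  density $f$ defined in \eqref{eq:E} satisfies
  \begin{equation}\label{eq:liou}
    2k_0-\Delta\ln f\ \le\ 5f\ .
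  \end{equation}
  Equivalently, the metric $\frac52f\,g_0$ on $\Or$ has Gauss curvature at
  most $1$.
\end{theorem}

\section{Orbit spaces with two cone points}
\label{sec:two}

In this section $\Or=S^2(p_1,p_2)$ and
\begin{equation}\label{eq:small}
  \chi(\Or)\ =\ \frac1{p_1}+\frac1{p_2}\ \le\ \frac16\ .
\end{equation}

\subsection{Cylindrical coordinates}

The Riemann surface underlying $\Or$ is the sphere. Choose on it a
holomorphic coordinate $\zeta=e^{t+i\theta}$ which places the cone points at
$0$ and $\infty$. The complement of these points is the cylinder
$\mathcal C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, and we take
$g_0=\rd t^2+\rd\theta^2$.

Near $\zeta=0$ the function $\xi=\zeta^{1/p_1}$ is a holomorphic coordinate
of the uniformizing chart, and $|\rd\xi|^2=p_1^{-2}e^{2t/p_1}g_0$. Therefore
$\sigma$, $\beta$ and $\eta-2t/p_1$ are smooth functions of $\xi$. Their
derivatives with respect to $t$ and $\theta$, of every positive order, are
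$O(e^{t/p_1})$ as $t\to-\infty$. The other end behaves in the same way. Thus
$f$, and the $\theta$-derivatives of $\sigma,\beta,\eta$ with their
gradients, decay exponentially at both ends. This justifies the integrations
by parts below.

\subsection{A pointwise bound}

The following lemma is a version for the cylinder of the level set argument
of \cite{Bandle,Suzuki}.

\begin{lem}\label{lem:sup}
  Suppose $f>0$ is a smooth integrable function on $\mathcal C$ which tends
  to zero at both ends and satisfies $-\Delta\ln f\le5f$. Then $m=\max f$
  obeys
  \begin{equation}\label{eq:sup}
    \frac{5m}{2+5m}\ \le\ \Big(\frac{5}{8\pi}\int_{\mathcal C}f\Big)^2\ .
  \end{equation}
\end{lem}

\begin{proof}
For $0<s<m$ let $A(s)$ be the area of the relatively compact set $\{f>s\}$,
and let $F(s)$ be the integral of $f$ over it. For a regular value $s$ let
$L(s)$ be the length of its boundary. If one of the boundary curves winds
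around the cylinder, then at least two do, and $L\ge4\pi$. Otherwise the set
is covered by the discs which these curves bound, and the planar
isoperimetric inequality applies. In both cases
$L^2\ge\min(4\pi A,16\pi^2)$.

By the divergence theorem $\oint|\nabla f|\le5sF$, and by the coarea formula
$-F'=s\oint|\nabla f|^{-1}$. The Cauchy--Schwarz inequality gives
$L^2\le-5FF'$. Almost every $s$ is regular and $F$ is non-increasing, so
\begin{equation}\label{eq:F}
  \tfrac52F(s)^2\ \ge\ \int_s^m\min\big(4\pi A(s'),16\pi^2\big)\,\rd s'\ .
\end{equation}

Let $s_1=\sup\{s:A(s)\ge4\pi\}\in(0,m]$, and define $w\ge0$ by
$\int_s^mA=\frac{8\pi}{5}w(s)^2$. The function $w$ is continuous on $(0,m]$,
positive and locally Lipschitz on $(0,m)$, and $w(m)=0$. Almost everywhere,
\[
  F\ =\ sA+\int_s^mA\ =\ \tfrac{8\pi}{5}\,w\,(w-2sw')\ .
\]
For $s>s_1$, inequality \eqref{eq:F} says that $F\ge\frac{8\pi}{5}w$, that
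is, $w-2sw'\ge1$. So $(1-w)/\sqrt s$ is non-decreasing on $[s_1,m]$.
Consequently $w(s_1)\ge1-r$, where $r=\sqrt{s_1/m}\le1$.

Finally let $s\to0$ in \eqref{eq:F}:
\[
  \tfrac52\Big(\int_{\mathcal C}f\Big)^2\ \ge\ 16\pi^2s_1
   +\tfrac{32\pi^2}{5}w(s_1)^2\ \ge\
   \tfrac{32\pi^2}{5}\Big(\tfrac52mr^2+(1-r)^2\Big)\ .
\]
The minimum over $r$ of the last bracket is $5m/(2+5m)$.
\end{proof}

For our density, \eqref{eq:mass} and \eqref{eq:small} give
$\int f\le3\pi/4$. The right hand side of \eqref{eq:sup} is then at most
$(15/32)^2$, and so
\begin{equation}\label{eq:m}
  m\ =\ \max f\ \le\ \frac{90}{799}\ <\ \frac18\ .
\end{equation}

\subsection{The second symmetry}

Let $x=\partial_\theta\sigma$, $y=\partial_\theta\beta$ and
$z=\partial_\theta\eta$. By \eqref{eq:PMR}, the $\theta$-derivatives of $P$
and $M$ are
\[
  \dot P=P\,(z-3x+3y)\ ,\qquad \dot M=M\,(z-3x-3y)\ .
\]
Differentiating \eqref{eq:sys} we obtain
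\begin{subequations}\label{eq:lin}\begin{align}
  -\Delta x\ &=\ 2\nabla\sigma\cdot\nabla x-\dot P-\dot M+2R\,(z-2x)\ ,\\
  -\Delta y\ &=\ \nabla\sigma\cdot\nabla y+\nabla\beta\cdot\nabla x
     +\dot P-\dot M\ ,\\
  -\Delta z\ &=\ \nabla\sigma\cdot\nabla x+3\nabla\beta\cdot\nabla y
     +\dot P+\dot M\ .
\end{align}\end{subequations}
Introduce
\[
  U=3x^2+3y^2+z^2\ ,\qquad V=3|\nabla x|^2+3|\nabla y|^2+|\nabla z|^2\ ,
  \qquad N=\tfrac12|\nabla\sigma|^2+\tfrac32|\nabla\beta|^2\ ,
\]
so that $E=S+N$. Multiply the three equations \eqref{eq:lin} by $3x$, $3y$
and $z$ respectively, add them and integrate. One of the resulting terms is
$\nabla\sigma\cdot\nabla(3x^2+\frac32y^2)$. We integrate it by parts and use
\eqref{eq:s}. This gives
\begin{equation}\label{eq:energy}\begin{split}
  \int V\ =\ \int\Big[\,&P\,(z-3x+3y)^2+M\,(z-3x-3y)^2+6Rx\,(z-2x)\\
   &+\big(|\nabla\sigma|^2+2R-S\big)\big(3x^2+\tfrac32y^2\big)\\
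   &+\nabla x\cdot(3y\nabla\beta+z\nabla\sigma)
    +3z\,\nabla\beta\cdot\nabla y\,\Big]\ .
\end{split}\end{equation}

We estimate the integrand pointwise.
\begin{enumerate}[ (i)]
  \item Since $(z-3x\pm3y)^2\le7U$, the first two terms are at most $7SU$.
    The term containing $-S$ is non-positive.
  \item The terms containing $R$ add up to $R\,(6xz-6x^2+3y^2)$, which is at
    most $R\,(\frac32z^2+3y^2)\le\frac32RU$.
  \item We have $|\nabla\sigma|^2(3x^2+\frac32y^2)\le N(6x^2+3y^2)$.
  \item We have $|3y\nabla\beta+z\nabla\sigma|^2\le N(6y^2+2z^2)$ and
    $|3z\nabla\beta|^2\le6Nz^2$. By Young's inequality the last line of
    \eqref{eq:energy} is therefore at most
    \[
      \tfrac38\big(|\nabla x|^2+|\nabla y|^2\big)+\tfrac23N(6y^2+8z^2)\
      \le\ \tfrac18V+N\big(4y^2+\tfrac{16}{3}z^2\big)\ .
    \]
\end{enumerate}
The terms containing $N$ in (iii) and (iv) add up to at most $7NU$.
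Altogether,
\begin{equation}
  \tfrac78\int V\ \le\ \int\big(7E+\tfrac32R\big)U\ \le\ 7m\int U\ .
\end{equation}
On the other hand, $x$, $y$ and $z$ have zero mean on every circle
$t={\rm const}$, so Wirtinger's inequality gives $\int U\le\int V$. In view
of \eqref{eq:m}, we conclude that $U\equiv0$.

Thus the vector field $\Phi=\partial_\theta$, which is smooth on $\Or$,
preserves $\alpha$, $\beta$ and $h$. By \eqref{eq:twist} it also preserves
$\rd\Theta$. The 1-form $\iota_\Phi\rd\Theta$ is therefore closed. Since
$H^1(\Or;\mathbb R)=0$, it equals $-\rd\mu$ for a smooth function $\mu$. Let
$\Phi^{\rm hor}$ be the horizontal lift of $\Phi$. Then
$K'=\Phi^{\rm hor}+\mu K$ is a smooth vector field on $\Sigma$, independent
of $K$, and
\[
  [K,K']=0\ ,\qquad \lie_{K'}\Theta=\iota_\Phi\rd\Theta+\rd\mu=0\ .
\]
So $K'$ preserves $q$, $\Gamma$ and $K$, and hence $\omega$. The closure of
the group generated by $K$ and $K'$ in the isometry group is a torus of
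dimension at least two. In conclusion:

\begin{theorem}[The second symmetry]\label{thm:two}
  Suppose that $K$ is periodic and nowhere vanishing, and that its space of
  orbits is $S^2(p_1,p_2)$ with $1/p_1+1/p_2\le1/6$. Then the solution is
  toric.
\end{theorem}

\section{Octahedral and icosahedral orbit spaces}
\label{sec:poly}

Suppose now that $\Or$ is $S^2(2,3,4)$ or $S^2(2,3,5)$. Then $\Or=S^2/G$,
where $G\cong S_4$ or $G\cong A_5$ is a group of rotations. We pull all the
fields back to $S^2$ and take $g_0=h$. By Lemma \ref{lem:mass} and Theorem
\ref{thm:liou}, the smooth $G$-invariant metric $g_*=\frac52f\,h$ has
curvature at most $1$, and its area satisfies
\begin{equation}\label{eq:area}
  \mathcal A\ \le\ \tfrac52\cdot\tfrac98\cdot8\pi\ <\ 24\pi\ .
\end{equation}

\subsection{An eigenvalue bound for invariant functions}

We use Bol's inequality \cite{Bol,Bandle}: a smooth disc of curvature at
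most $1$, area $A$ and boundary length $L$ satisfies $L^2\ge A(4\pi-A)$.

\begin{lem}\label{lem:FK}
  Let $g_*$ be a $G$-invariant metric on $S^2$ with curvature at most $1$
  and area $\mathcal A\le24\pi$. Let $\psi\ge0$ be a $G$-invariant Lipschitz
  function, smooth where it is positive, such that $\{\psi>0\}$ has area at
  most $\mathcal A/2$. Then, with respect to $g_*$,
  \begin{equation}
    \int|\nabla\psi|^2\ \ge\ 2\int\psi^2\ .
  \end{equation}
\end{lem}

\begin{proof}
Let $J(A)=\sqrt{A(24\pi-A)}$ on $[0,24\pi]$, and extend it with period
$24\pi$. The function $J$ is even. It is also subadditive, because it is
concave on $[0,24\pi]$ and vanishes at both ends. Let $s\in(0,\max\psi)$ be
a regular value, and let $A$ and $L$ be the area and the boundary length of
$\Omega=\{\psi>s\}$. We claim that $L\ge J(A)$.

The boundary of $\Omega$ is a finite $G$-invariant family of disjoint
circles. Form the tree whose edges are these circles and whose vertices are
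the components of their complement. The finite group $G$ fixes a vertex or
an edge of this tree. It cannot preserve a circle, for it would act on it
faithfully and so would be cyclic or dihedral. Hence some component $C$ is
$G$-invariant.

For each boundary circle $\gamma$ let $\mathcal B_\gamma$ be the disc which
it bounds and which does not contain $C$. The translates of $\gamma$ are all
at the same distance from $C$ in the tree. So the translates of
$\mathcal B_\gamma$ are pairwise equal or disjoint. The stabilizer of
$\mathcal B_\gamma$ acts faithfully on $\gamma$ and preserves its
orientation, so it is cyclic. Cyclic subgroups of $G$ have index at least
$6$. Thus the orbit of $\mathcal B_\gamma$ consists of $n\ge6$ disjoint
congruent discs. If $T\le24\pi$ is their total area, then by Bol's
inequality their total boundary length is at least
$\sqrt{T(4\pi n-T)}\ge J(T)$.

Let $T_1,T_2,\dots$ be these areas for the different orbits of circles.
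Crossing a circle exchanges $\Omega$ and its complement. So the area of that
one of the two sets which does not contain $C$ is a sum $\sum_i\pm T_i$.
Subadditivity gives $L\ge\sum_iJ(T_i)\ge J(\sum_i\pm T_i)$, that is,
$L\ge J(A)$ or $L\ge J(\mathcal A-A)$. Finally
$J(\mathcal A-A)\ge J(A)$, because $A\le\mathcal A-A\le24\pi-A$. This proves
the claim.

The number $J(A)$ is the boundary length of six equal caps, of total area
$A$, on six unit spheres. Let $\psi^*$ be the radial non-increasing function
on these spheres, the same on each of them, which is equimeasurable with
$\psi$. By the claim and the standard symmetrization argument
\cite{Bandle,BM}, $\int|\nabla\psi|^2\ge\int|\nabla\psi^*|^2$. The set
$\{\psi^*>0\}$ has area at most $12\pi$, so it lies in six hemispheres. The
first Dirichlet eigenvalue of a unit hemisphere is $2$, and the lemma
follows.
\end{proof}

\subsection{Homogeneity}

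Since $j\neq0$, we may define $u=3\beta-\ln|j|$. Then $P/M=e^{2u}$ and
$Q=S\tanh u$. Equation \eqref{eq:b} takes the form
\begin{equation}\label{eq:u}
  \nabla\cdot(e^\sigma\nabla u)\ =\ -3e^\sigma S\tanh u\ .
\end{equation}

Suppose $u\not\equiv0$. Integration of \eqref{eq:u} shows that $u$ takes both
signs. The equation is odd in $u$, so we may assume that $\{u>0\}$ has
$g_*$-area at most $\mathcal A/2$. Let $u_+=\max(u,0)$ and
$\psi=e^{\sigma/2}u_+\not\equiv0$. Multiplying \eqref{eq:u} by $u_+$ gives
\[
  \int e^\sigma|\nabla u_+|^2\ =\ 3\int e^\sigma S\,u_+\tanh u_+\
  \le\ 3\int S\psi^2\ .
\]
An integration by parts and \eqref{eq:s} give
\[
  \int e^\sigma|\nabla u_+|^2\
  =\ \int|\nabla\psi|^2
   +\big(\tfrac12\Delta\sigma+\tfrac14|\nabla\sigma|^2\big)\psi^2\
  =\ \int|\nabla\psi|^2
   +\big(\tfrac12S-R-\tfrac14|\nabla\sigma|^2\big)\psi^2\ .
\]
The Dirichlet integral is conformally invariant, and
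\begin{equation}
  \int|\nabla\psi|^2\ \le\
  \int\big(\tfrac52S+R+\tfrac14|\nabla\sigma|^2\big)\psi^2\
  \le\ 4\int f\psi^2\ =\ \tfrac85\int\psi^2\,\vol_{g_*}\ .
\end{equation}
This contradicts Lemma \ref{lem:FK}. Hence $u\equiv0$, so $\beta$ is constant
and $P=M$.

The trace-free part of \eqref{eq:hc} now says that $\nabla e^\alpha$ is a
conformal vector field on $S^2$. Being $G$-invariant, it vanishes at every
point with a non-trivial stabilizer. There are more than two such points, so
it vanishes identically and $\Gamma$ is constant. Equations \eqref{eq:h}
reduce to $e^{2\beta}=2\Gamma$ and $k_h=\frac12B^2=1/\Gamma$. With a suitable
orientation, the solution is therefore locally
\begin{equation}\label{eq:MP}
  q\ =\ \Gamma\,\big(g_{S^2}+2\,\Theta^2\big)\ ,\qquad
  \rd\Theta\ =\ \vol_{S^2}\ ,\qquad \omega\ =\ -\Theta\ ,
\end{equation}
where $g_{S^2}$ is the unit round metric. On $S^3$ this is the
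$U(2)$-invariant member of family A, the extremal Myers--Perry horizon with
equal angular momenta \cite[Eq.~(4)]{KL}. We have shown:

\begin{theorem}[Homogeneity]\label{thm:poly}
  Suppose that $K$ is periodic and nowhere vanishing, and that its space of
  orbits is $S^2(2,3,4)$ or $S^2(2,3,5)$. Then the solution is a quotient of
  the homogeneous solution \eqref{eq:MP} on $S^3$.
\end{theorem}

\section{Classification of the horizons}
\label{sec:class}

\subsection{The general statement}

We now drop the standing assumption on $K$ and collect the results.

\begin{theorem}\label{thm:main}
  Let $(q,\omega)$ be a rotating solution of \eqref{eq:ex} on a closed,
  connected, oriented $3$-manifold $\Sigma$. Suppose that its Killing field
  $K$ is periodic and nowhere vanishing, and that the space of orbits is one
  of the following:
  \begin{enumerate}[ (i)]
    \item $S^2(p_1,p_2)$ with $1/p_1+1/p_2\le1/6$;
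    \item $S^2(2,2,n)$ with $n\ge12$;
    \item $S^2(2,3,4)$ or $S^2(2,3,5)$.
  \end{enumerate}
  Then the lift of the solution to the universal cover $S^3$ is toric and
  belongs to family A or B. In case (iii) it is \eqref{eq:MP}. Every orbit
  space with $\chi(\Or)\le1/12$ is among these three cases.
\end{theorem}

\begin{proof}
Case (iii) is Theorem \ref{thm:poly}. In case (i) the solution is toric by
Theorem \ref{thm:two}. In case (ii) the orbifold has the double cover
$S^2(n,n)$, whose Euler characteristic is $2/n\le1/6$. The fibration pulls
back to a double cover of $\Sigma$, and Theorem \ref{thm:two} applies to that
cover. The two commuting symmetries lift to $S^3$, where we use Theorem
\ref{thm:KL}. The last assertion follows from the list after Lemma
\ref{lem:mass}, because $S^2(2,2,n)$ has $\chi=1/n$ and $S^2(2,3,3)$ has
$\chi=1/6$.
\end{proof}

\subsection{Horizons classified by their topology}

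For a large class of manifolds the hypotheses on $K$ hold automatically.

\begin{theorem}\label{thm:top}
  Suppose that $\pi_1(\Sigma)$ is finite and that its center has index at
  least $24$. Then every solution of \eqref{eq:ex} on $\Sigma$ is a quotient
  of a member of family A or B. If $\pi_1(\Sigma)$ modulo its center is
  $S_4$ or $A_5$, then every solution is a quotient of \eqref{eq:MP}. On the
  Poincar\'e homology sphere there is exactly one solution, up to scale and
  diffeomorphism.
\end{theorem}

\begin{proof}
A manifold with finite fundamental group has no flat metric, so the solution
is rotating. If $K$ were not periodic, $\Sigma$ would carry an effective
action of $U(1)^2$. It would then be $S^3$, a lens space, $S^1\times S^2$ or
$T^3$ (see \cite{KL}), and $\pi_1(\Sigma)$ would be abelian. If $K$ were
periodic and had a zero, $\Sigma$ would be $S^3$ or a connected sum of lens
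spaces and copies of $S^1\times S^2$ \cite{Raymond}. Its fundamental group,
being finite, would then be cyclic. Both possibilities are excluded, so
Section \ref{sec:red} applies.

A regular orbit generates a central subgroup of $\pi_1(\Sigma)$, and the
quotient by that subgroup is the orbifold group $\pi_1^{\rm orb}(\Or)$
\cite{Scott}. Since $\pi_1(\Sigma)$ is not abelian, $\pi_1^{\rm orb}(\Or)$ is
not cyclic. So $\Or$ has three cone points, and $\pi_1^{\rm orb}(\Or)$ is
dihedral, $A_4$, $S_4$ or $A_5$, of order $2/\chi(\Or)$. This group maps onto
$\pi_1(\Sigma)$ modulo the center. Its order is thus at least $24$, so
$\chi(\Or)\le1/12$ and Theorem \ref{thm:main} applies. The only groups of
the list which map onto $S_4$ or $A_5$ are $S_4$ and $A_5$ themselves, and
they correspond to case (iii).

For the Poincar\'e sphere, the deck group is the binary icosahedral group,
and it lies in the symmetry group $U(2)$ of \eqref{eq:MP}. Being perfect, it
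lies in $SU(2)$, where it is unique up to conjugation. Conversely, it acts
freely on $S^3$, so the quotient solution exists.
\end{proof}

\subsection{Spherical horizons}

A circle action without fixed points on $S^3\subset\mathbb C^2$ is conjugate
to a linear one with coprime weights $p_1,p_2\ge1$, and its space of orbits
is $S^2(p_1,p_2)$ \cite{Raymond,Scott}. A solution with a non-periodic $K$
is toric. Theorem \ref{thm:main} therefore has the following consequence.

\begin{cor}\label{cor:S3}
  If a solution of \eqref{eq:ex} on $S^3$ belongs neither to family A nor to
  family B, then its Killing field $K$ is periodic, and either $K$ has a
  zero or its weights satisfy $1/p_1+1/p_2>1/6$.
\end{cor}

The last inequality forces $\min(p_1,p_2)\le11$. Hence each compact interval
in $(0,\infty)$ contains only finitely many ratios $p_1/p_2$ of the two
rotation frequencies at which a new horizon could exist.

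\section{Conclusion}

In $5$ dimensions the extremal horizon constraint enforces a second
rotational symmetry whenever the first one acts without fixed points and has
a space of orbits of small Euler characteristic. The result is global, since
we never assume that the solution is close to a known one. It rests on two
properties of the reduced equations: the positivity of the Gauss--Bonnet
integrand \eqref{eq:e}, and the Liouville inequality \eqref{eq:liou}. For
infinitely many topologies of the cross-section it removes the symmetry
assumption from the classification \cite{KL}.

We have not classified all the $5$ dimensional horizons. For finite
$\pi_1(\Sigma)$ our arguments leave open the periodic $K$ with zeros, and the
orbit spaces $S^2(p_1,p_2)$ with $1/p_1+1/p_2>1/6$, $S^2(2,2,n)$ with
$n\le11$, and $S^2(2,3,3)$. We make no claim that the second symmetry exists
in those cases, or that the bound $1/6$ is optimal. A non-zero cosmological
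constant has not been considered.

\end{document}
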